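# Optimal long-time storage of spin squeezing under collective dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan *et al.* optimized the storage of spin squeezing numerically in a collective spin coupled to a cavity, and their best control delays the loss of squeezing by a finite time. We study analytically how much squeezing the same system can keep forever, given the cavity loss rate $\kappa$ and the collective dephasing rate $\gamma$. A constant-value control with resonant sidebands gives an infinite lifetime for every atom number $N\ge2$. In the linear regime we find the exact optimum over all waveforms. It improves on resonant reservoir engineering and equals $\xi^4\simeq27\gamma/(8\kappa)$ for $\kappa\gg\gamma$. An entropy balance then shows, for every $N$ and without linearization, that no parity-symmetric control improves this scaling. Finally, transverse pulses break the symmetry and, at sufficiently strong coupling, store squeezing at the Heisenberg scaling $\xi^2=O(1/N)$ for any $\kappa/\gamma$.

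## I. Introduction

Spin squeezing reduces the projection noise of an atomic ensemble and thereby improves interferometric precision [1–3]. To be useful, a squeezed state has to survive until it is needed. Collective dephasing is a serious obstacle, because a random common rotation mixes the large antisqueezed variance into the small squeezed one.

Tan *et al.* [4] studied this problem for a frequency-modulated spin ensemble in a lossy cavity. They combined a constant-value control with a waveform found by reinforcement learning. For $N=6$ and $8$, with both noise rates equal to one percent of the coupling $g$, the squeezing lasts until $gt\approx70$ and $80$. Its time integral is about $118$ and $130$ dB$/g$. Later numerical optimizations in related models also concern finite times [5,6].

Several routes to persistent squeezing are known. The dynamics can be frozen when there is no noise [7], or corrected by measurement and feedback [8]. Reservoir engineering gives stationary squeezing without measurement [9–12], and its performance has been analyzed mainly under single-spin noise. For bosonic modes, it is known that the best engineered state can be mixed [13], and that the damping of the auxiliary mode limits the squeezing [14]. These works analyze particular protocols. General bounds exist for other tasks, such as frequency estimation under collective dephasing [15] and the thermodynamic cost of a Gaussian probe in a thermal bath [16]. To our knowledge, the optimal long-time storage under collective dephasing has not been determined.

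In this paper we solve that problem in the model of Ref. [4], exactly in the linear regime and up to constant factors beyond it. The answer depends on a parity symmetry. If the control and the initial state respect it, the best time-averaged squeezing at large $N$ is $5\log_{10}(\kappa/\gamma)+O(1)$ dB for $\kappa\gtrsim\gamma$. If the control may break it and the coupling is strong, the best value is $10\log_{10}N-O(1)$ dB.

## II. Physical model and spin squeezing

The system consists of a collective spin $J=N/2$ and a cavity mode $a$, with

$$H=\omega_ca^\dagger a+[\omega_z+\zeta(t)\nu\cos\nu t]J_z+gJ_x(a+a^\dagger),\tag{1}$$

$$\dot\rho=-i[H,\rho]+\kappa\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big)-\gamma[J_z,[J_z,\rho]].\tag{2}$$

Here $\zeta(t)$ is the control amplitude and $g,\kappa,\gamma>0$. The cavity starts in its vacuum. For every waveform, $H$ commutes with the parity $\Pi=e^{i\pi(J_z+a^\dagger a)}$, and Eq. (2) preserves the condition $[\rho,\Pi]=0$. The mean spin of such a state lies on the $z$ axis.

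We use the Wineland parameter [2]

$$\xi^2=N\,\frac{\min_{\vec n\perp\langle\vec J\rangle}(\Delta J_{\vec n})^2}{|\langle\vec J\rangle|^2}.\tag{3}$$

The Kitagawa–Ueda parameter used in Ref. [4] never exceeds $\xi^2$, so our constructions apply to it as well. It is too lenient for long times, since it ignores the decay of the mean spin.

The storage is quantified by the long-time average of the squeezing in dB,

$$s=\limsup_{T\to\infty}\frac1T\int_0^T\max\{0,-10\log_{10}\xi^2(t)\}\,dt.\tag{4}$$

Any control with a finite squeezing lifetime has $s=0$. If $s>0$, the integrated squeezing is infinite.

## III. Control-enhanced storage of spin squeezing

### A. Constant-value control

Take $\zeta$ constant, $\nu=2\omega_z$ and $\Delta=\omega_c-\omega_z$. The rotating-wave approximation of Ref. [4] gives

$$H_1=\Delta a^\dagger a+\big[(g_0J_++g_1J_-)a+\mathrm{H.c.}\big],\tag{5}$$

with $g_0=g\mathcal J_0(\zeta)/2$ and $g_1=g\mathcal J_{-1}(\zeta)/2$, where $\mathcal J_m$ are Bessel functions. The change of frame affects neither the noise terms nor $\xi^2$. All our constructions use this approximation, whereas our upper bounds do not need it.

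For $-1.43<\zeta<0$ we have $0<g_1<g_0$. Define

$$\tanh r=g_1/g_0,\qquad G=\sqrt{N(g_0^2-g_1^2)}.$$

Reference [4] works at large detuning. At $\Delta=0$, Eq. (5) instead becomes the reservoir-engineering Hamiltonian of Refs. [10,11]. The following result controls its stationary state at finite $N$ under collective dephasing, without eliminating the cavity.

**Theorem 1.** *For $\Delta=0$ and $r>0$, every initial state converges to one stationary state, whose squeezing is*

$$\xi_\infty^2=\cosh2r-\eta\sinh2r+\epsilon,\qquad\eta=\frac{\Gamma}{\Gamma+2\gamma},\qquad\Gamma=\Big(1-\frac1N\Big)\frac{\kappa G^2}{G^2+\kappa(\kappa+\gamma)}.\tag{6}$$

*At fixed $g,\kappa,\gamma$, the remainder is $O(r^2)$ as $r\to0$ at fixed $N$, and $O(N^{-1/2})$ as $N\to\infty$ at fixed $r$.*

The proof is in Appendix A. For each $N\ge2$, a small amplitude gives $\xi^2_\infty=1-2\eta r+O(r^2)<1$. The lifetime and the integrated squeezing are therefore infinite. This includes the atom numbers, noise rates and initial state of Ref. [4].

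For large $N$, the choice $\tanh2r=\kappa/(\kappa+2\gamma)$ gives

$$\xi^2_\infty\to\frac{2\sqrt{\gamma(\kappa+\gamma)}}{\kappa+2\gamma}.\tag{7}$$

### B. Time-varying control

We now ask whether another waveform, learned or otherwise, can do better. Consider first the linear (Holstein–Primakoff) regime, where $J_-\to\sqrt N\,b$ and $J_z\to b^\dagger b-J$. Every waveform then gives a quadratic Hamiltonian, and $\xi^2$ is the smallest quadrature variance of $b$ in vacuum units.

**Theorem 2.** *In the linear regime, every time-dependent quadratic Hamiltonian that keeps the excitation numbers bounded satisfies $s\le-10\log_{10}\xi_*^2$, where*

$$\xi_*^2=\min_r\frac{e^{-2r}}{1-(2\gamma/\kappa)\sinh^22r}.\tag{8}$$

*The minimum is over $r\ge0$ with positive denominator. The bound is sharp. With the minimizing $r$, the constant-value control (5) has an attracting stationary state, whose squeezing tends to $\xi_*^2$ as $\Delta/(\kappa+\gamma)\to\infty$ and $G/\Delta\to\infty$.*

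The proof is in Appendix B. Symplectic invariants have been used before to characterize stabilizable Gaussian states [17]. Here dephasing makes the state non-Gaussian, and the main step is to find an invariant that gives the sharp constant.

The optimum is thus slightly detuned. The detuning spreads the dephasing noise over both quadratures instead of leaving it in the squeezed one. Equations (7) and (8) compare as follows.

| Control | $\kappa\ll\gamma$ | $\kappa=\gamma$ | $\kappa\gg\gamma$ |
|---|---|---|---|
| Resonant, Eq. (7) | $\ln\xi^{-2}\simeq\kappa^2/(8\gamma^2)$ | 0.26 dB | $\xi^4\simeq4\gamma/\kappa$ |
| Optimal, Eq. (8) | $\ln\xi^{-2}\simeq\kappa/(8\gamma)$ | 0.51 dB | $\xi^4\simeq27\gamma/(8\kappa)$ |

A learning algorithm could also exploit the nonlinearity of the spin. To cover this, we allow any Hamiltonian

$$H(t)=\omega(t)a^\dagger a+H_s(t)+L(t)a^\dagger+L^\dagger(t)a,\tag{9}$$

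where $H_s$ and $L$ are arbitrary spin operators and $\sup_t\|L\|<\infty$. This class contains Eq. (5), and Eq. (1) with any waveform.

**Theorem 3.** *Suppose that the mean spin stays on the $z$ axis, as it does whenever $H(t)$ and the initial state commute with $\Pi$. Then, for every $N$ and $T$,*

$$\frac1T\int_0^T\xi^{-2}dt\le2+6\sqrt{1+\frac{\kappa}{2\gamma}+\frac{\mathcal S_{\max}}{4\gamma T}},\tag{10}$$

*where $\mathcal S_{\max}=1+\ln(N+1)+\ln(1+\sup_t\|L\|^2/\kappa^2)$. Moreover,*

$$s\le10\log_{10}\Big(2+6\sqrt{1+\kappa/(2\gamma)}\Big).\tag{11}$$

The proof is in Appendix C. The reason for the bound is that cavity loss removes entropy at a rate of at most $2\kappa$. Dephasing of a strongly squeezed state, Gaussian or not, produces entropy at a rate of at least order $\gamma\xi^{-4}$.

Equations (7) and (11) fix the parity-symmetric optimum at large $N$ as $5\log_{10}(\kappa/\gamma)+O(1)$ dB. For $\kappa\gg\gamma$, the additive constant lies between $-3.1$ and $+6.3$ dB. Neither more atoms nor stronger coupling lifts this ceiling.

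Theorem 3 does not restrict the transient that follows a transverse initial polarization, such as the one used in Ref. [4]. That polarization belongs to the parity-odd part of $\rho$. It is absent from any long-time state of Eqs. (1) and (2) that is independent of the initial condition.

### C. Combined control

To pass the ceiling, we combine segments of constant-value control with fast collective rotations, which break the parity. The state is now squeezed along $z$, so that dephasing leaves its small variance unchanged. The cavity only has to restore the mean spin, which lies near the equator.

The strategy has three steps.

1. Reset the spin to an equal superposition of two central Dicke levels.
2. Every $2/\kappa$, restore the coherence between these levels with two conditional displacements of the cavity. The photons then leak out and carry the entropy away.
3. After many such cycles, return to step 1 to remove accumulated gate errors.

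Cooling by conditional displacements is borrowed from bosonic state stabilization [18]. Confining the spin to two levels makes the interval in step 2 independent of $N$.

**Theorem 4.** *For all $N\ge2$, $\kappa,\gamma>0$ and $\varepsilon>0$, there is a $g_*$ with the following property. For $g\ge g_*$, a periodic open-loop combined control gives*

$$\xi^2\le\frac{72\,e^{8\gamma/\kappa}}{N}\tag{12}$$

*during at least a fraction $1-\varepsilon$ of every period. For odd $N$, the bound improves to $6e^{4\gamma/\kappa}/N$.*

The proof is in Appendix D. Since $\xi^2\ge1/N$ for every state [3], the resulting storage $s=10\log_{10}N-O(1)$ is optimal up to an additive constant. Theorem 3 holds at any coupling strength, so the gain cannot be obtained without breaking the symmetry.

## IV. Conclusion and outlook

We have determined how much spin squeezing can be stored indefinitely under collective dephasing and cavity loss. A constant-value control makes the lifetime infinite, and a detuned one is exactly optimal in the linear regime. Parity-symmetric controls cannot improve on $\xi^2\sim\sqrt{\gamma/\kappa}$, whereas parity-breaking controls reach $\xi^2\sim1/N$.

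These results concern long-time storage. At $\kappa=\gamma$ the stationary values in the table are small, and we do not claim to exceed the transient peak squeezing of Ref. [4]. Two quantitative questions remain open. We have not shown that the constant in Eq. (8) stays optimal when nonlinear controls are allowed. We also have no estimate of the coupling $g_*$ in Theorem 4, whose prefactor is not optimized.

## Appendix A: Stationary state at finite atom number

Define

$$c=a\cosh r+a^\dagger\sinh r,\qquad k=c^\dagger c,\qquad n=J_z+J,\qquad\beta=J_-/\sqrt N.$$

Then $H_1=G(Q+Q^\dagger)$ with $Q=\beta^\dagger c$. Also $\beta^\dagger\beta=B(n):=n(N+1-n)/N$ and $[\beta,\beta^\dagger]=1-2n/N$. Loss relaxes $k$ and $c^2$ at rate $2\kappa$ to their vacuum values $\bar n=\sinh^2r$ and $\bar m=\sinh r\cosh r$.

**Convergence.** The damping is linear in $a$ and the driving spin operators are bounded. All photon-number moments therefore remain bounded, and a stationary state with finite moments exists.

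Its support is invariant under $a$, $J_z$ and $-iH_1-\kappa a^\dagger a-\gamma J_z^2$ [19]. Sorting terms by how they change $J_z$ shows that it is invariant under $a^\dagger a$, $Q$ and $Q^\dagger$. The support is thus spanned by products of Dicke and Fock states. For $r>0$, the operators $a,Q,Q^\dagger$ connect all such products, so the state is faithful.

A Lindblad semigroup with a faithful stationary state converges to it if only scalars commute with the jump operators, their adjoints and their iterated commutators with the Hamiltonian [20]. This holds here, because $a$, $J_z$, $[H_1,a]$ and their adjoints act irreducibly. By uniqueness the stationary state commutes with $\Pi$. All averages below refer to it.

**Excitation numbers.** The operator $K=n+k$ commutes with $H_1$ and $J_z$. Stationarity of $K$ and $K^2$ gives

$$\langle k\rangle=\bar n,\qquad\langle K(k-\bar n)\rangle=\tfrac12\langle[k,a]^\dagger[k,a]\rangle\le\tfrac12e^{2r}(\bar n+1).$$

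Hence, with $C(r)$ denoting constants that depend only on $r$,

$$\langle nk\rangle\le\bar n\langle n\rangle+C(r).\tag{A1}$$

Let $f(n)$ be real. Stationarity of $\sum_{j\le n}f(j)$ gives $\langle fQ-Q^\dagger f\rangle=0$. The noise only damps this operator, so its own stationarity gives $\mathrm{Re}\langle[Q+Q^\dagger,fQ]\rangle=0$. With $\phi=fB$ and $\nabla f(n)=f(n)-f(n-1)$, this reads

$$\langle\phi(n)\rangle=\langle[\phi(n+1)-\phi(n)]k\rangle-\mathrm{Re}\langle\nabla f(n)\,Q^2\rangle.\tag{A2}$$

The choice $f=1$ yields

$$\langle B\rangle=\bar n-\tfrac2N\langle nk\rangle.\tag{A3}$$

Put $\mathcal E=\langle n+nk+nB\rangle$. Since $n\le N$ and $n\le NB$, we obtain $\mathcal E\le3N\bar n$.

For a bound uniform in $N$, take $f(0)=0$, $\nabla f(n)=N/(N+1-n)$ for $1\le n\le N$, and $\nabla f(N+1)=0$. Then

$$\phi(n+1)-\phi(n)\le n+1+f(n)(1-2n/N)\le2n+1.$$

Writing $\nabla f(n)Q^2=Q\,\nabla f(n+1)\,Q$ and using the Cauchy–Schwarz inequality gives

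$$|\langle\nabla f\,Q^2\rangle|\le\tfrac12\big\langle\nabla f(n)B(n)(k+1)+\nabla f(n+2)B(n+1)k\big\rangle\le\big\langle\tfrac12n(k+1)+(n+1)k\big\rangle.$$

Equations (A1) and (A2) now imply

$$\langle\phi\rangle\le\tfrac12\Lambda\langle n\rangle+C(r),\qquad\Lambda=7\bar n+1.\tag{A4}$$

With $q=N+1-n$, we have $\phi(n)\ge n\,q\ln[(N+1)/q]$. Let $N+1\ge\max(e^\Lambda,4\Lambda)$. The concave function $q\ln[(N+1)/q]$ is at least $\Lambda$ at $q=1$ and at $q=N+1-2\Lambda$, and hence between them. Therefore $\Lambda n\le\phi(n)+2\Lambda^2$ for all $n$.

Inserting this in Eq. (A4) bounds $\langle\phi\rangle$, and then $\langle n\rangle$, by $C(r)$. Together with $nB\le\phi$ and Eq. (A1), this gives $\mathcal E\le C(r)$, uniformly in $N$ and $G$.

**Squeezing.** Put $M=\langle\beta^2\rangle$ and $Y=-iG\langle\beta c\rangle$. Stationarity of $c^2$, $\beta c$ and $\beta^2$ gives the exact equations

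$$Y=\kappa(\langle c^2\rangle-\bar m),$$

$$(\kappa+\gamma)Y=-G^2\big(\langle c^2\rangle+M-\tfrac2N\langle nc^2\rangle\big),$$

$$2\gamma M=(1-\tfrac1N)Y+\tfrac{2iG}N\langle n\beta c\rangle.$$

Their solution is

$$M=-\eta\big(\bar m-\tfrac2N\langle nc^2\rangle\big)+\frac{2iG\langle n\beta c\rangle}{N(\Gamma+2\gamma)}.$$

The Cauchy–Schwarz inequality gives

$$|\langle nc^2\rangle|^2\le\langle nk\rangle\langle n(k+1)\rangle,\qquad|\langle n\beta c\rangle|^2\le\langle nk\rangle\langle n(B+1)\rangle,$$

so both averages are at most $\mathcal E$ in modulus. By Eq. (A3),

$$\xi_\infty^2=\frac{\cosh2r-2|M|-(4\langle nk\rangle+2\langle n\rangle)/N}{(1-2\langle n\rangle/N)^2}.$$

In either limit of Theorem 1, it follows that $\epsilon=O[(1+G/\gamma)\mathcal E/N]$. The two bounds on $\mathcal E$, with $G=O(\sqrt N)$, complete the proof. ∎

## Appendix B: Exact optimum in the linear regime

**Upper bound.** Let $V$ be the covariance matrix of $(x_b,p_b,x_a,p_a)$, with $[x,p]=2i$, so that the vacuum has $V=1$. Let $P_a$ project on the cavity block, and let $R=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus0$. For any state,

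$$\dot V=AV+VA^T+\kappa(2P_a-P_aV-VP_a)+\gamma(2RVR^T+R^2V+VR^2)+\mathcal F.\tag{B1}$$

Here $A(t)$ generates symplectic transformations, and $\mathcal F\ge0$ comes from dephasing of the mean values.

Replacing $V$ by $(1+\delta)V$ only changes $\mathcal F$ to another positive semidefinite matrix. We make this replacement and let $\delta\to0$ at the end. In the Williamson form $V=Z(v_1E_1+v_2E_2)Z^T$, where $Z$ is symplectic and $E_i$ are the block projectors, we then have $v_i\ge1+\delta$. Define

$$U=ZZ^T,\qquad W=V-U>0,\qquad\Phi=\sum_i\ln(v_i-1).$$

The function $\Phi$ stays bounded, and first-order perturbation theory gives $\dot\Phi=\frac12\mathrm{tr}(W^{-1}\dot V)$. The Hamiltonian contributes zero, and $\mathcal F$ contributes a nonnegative amount.

Loss contributes

$$-2\kappa+\kappa\sum_i\frac{\|P_aZ^{-T}E_i\|_2^2-\mathrm{tr}(P_aZE_iZ^{-1})}{v_i-1}\ge-2\kappa.\tag{B2}$$

Indeed, $Z^{-T}=\Omega Z\Omega^{-1}$, where the symplectic form $\Omega$ commutes with $P_a$ and $E_i$. So $\|P_aZ^{-T}E_i\|_2=\|P_aZE_i\|_2$, and each numerator is nonnegative by the Cauchy–Schwarz inequality.

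Dephasing contributes $\gamma\mathcal P$, where $\mathcal P=\mathrm{tr}[W^{-1}(RVR^T+R^2V)]$. Put $V'=RV+VR^T$ and $\mathcal Q=\frac12\mathrm{tr}(W^{-1}V'V^{-1}V')$. The two off-diagonal blocks of $Z^{-1}RZ$ have the same Hilbert–Schmidt norm $h$, because this matrix is $\Omega$ times a symmetric matrix. Expanding in blocks gives

$$\mathcal P-\mathcal Q=\tfrac12\mathrm{tr}\big[W^{-1}(RVR^T-VR^TV^{-1}RV)\big]=\frac{h^2(v_1-v_2)^2(v_1+v_2)}{2v_1v_2(v_1-1)(v_2-1)}\ge0.$$

Rotate the spin block so that it equals $\mathrm{diag}(V_x,V_p)$ with $V_x\le V_p$. Set $v=\sqrt{V_xV_p}$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus0$. Then $\mathrm{tr}(XV')=2(V_p-V_x)$, and

$$\mathrm{tr}(XWXV)=2v^2-U_{pp}V_x-U_{xx}V_p\le2v(v-1).$$

The last step uses $U_{xx}U_{pp}\ge1$, which holds because $U$ is the covariance matrix of a pure state. The Cauchy–Schwarz inequality $[\mathrm{tr}(XV')]^2\le2\mathcal Q\,\mathrm{tr}(XWXV)$ now gives

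$$\mathcal P\ge\frac{(V_p-V_x)^2}{v(v-1)}=\frac{4\sinh^2(\ell+y)}{1-e^{-y}},\qquad\ell=-\ln V_x,\quad y=\ln v.\tag{B3}$$

For $\ell\ge0$, let $\Psi(\ell)$ be the infimum of the right side over $y>0$. The square of a nonnegative convex function divided by a positive concave function is jointly convex. Hence $\Psi$ is convex and increasing, with $\Psi(0)=0$.

Equations (B2) and (B3) give $\dot\Phi\ge\gamma\Psi(\max\{\ell,0\})-2\kappa$. Let $\bar\ell$ be the upper long-time average of $\max\{\ell,0\}$. Since $\Phi$ is bounded, Jensen's inequality yields $\Psi(\bar\ell)\le2\kappa/\gamma$.

If $\bar\ell>0$, take the minimizing $y$ and put $2r=\bar\ell+y$. The inequality becomes $e^{-y}\le1-(2\gamma/\kappa)\sinh^22r$. Therefore $e^{-\bar\ell}=e^{y-2r}\ge\xi_*^2$, as claimed.

**Attainment.** With $d=b\cosh r+b^\dagger\sinh r$, Eq. (5) becomes $H_1=\Delta a^\dagger a+G(a^\dagger d+d^\dagger a)$. Write $n_o=\langle o^\dagger o\rangle$, $m_o=\langle o^2\rangle$ and $\kappa'=\kappa+\gamma$. The stationary moments that involve the cavity obey

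$$(\kappa'-i\Delta)\langle a^\dagger d\rangle=iG(n_d-n_a),\qquad\kappa n_a=G\,\mathrm{Im}\langle a^\dagger d\rangle,$$

$$(\kappa'+i\Delta)\langle ad\rangle=-iG(m_d+m_a),\qquad(\kappa+i\Delta)m_a=-iG\langle ad\rangle.$$

Eliminating them from the equations for $n_d$ and $m_d$ leaves

$$\Gamma_nn_d=-2\gamma\sinh2r\;\mathrm{Re}\,m_b,\qquad\Gamma_mm_d=-2\gamma(\cosh2r\;\mathrm{Re}\,m_b+i\,\mathrm{Im}\,m_d),$$

where $\mathrm{Re}\,m_b=\cosh2r\,\mathrm{Re}\,m_d-\sinh2r\,(n_d+\frac12)$ and

$$\frac1{\Gamma_n}=\frac1\kappa+\frac{\kappa'^2+\Delta^2}{G^2\kappa'},\qquad\frac1{\Gamma_m}=\frac1{\kappa+i\Delta}+\frac{\kappa'+i\Delta}{G^2}.$$

In the stated limit, $\Gamma_n\to\kappa$ and $1/\Gamma_m\to0$. The limiting linear system is nonsingular because $2\gamma\sinh^22r<\kappa$. Its solution has $m_d=m_a=0$, vanishing cross-correlations, and

$$2n_d+1=2n_a+1=\frac1{1-(2\gamma/\kappa)\sinh^22r}.$$

Thus $V_x=e^{-2r}(2n_d+1)\to\xi_*^2$, and the stationary matrix $V_\infty$ is positive definite near the limit.

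It remains to check stability. The means decay. The matrix of second moments about zero obeys $\dot V=\mathcal AV+2\kappa P_a$, where the flow $e^{t\mathcal A}$ preserves positive matrices. Stationarity gives

$$V_\infty-e^{t\mathcal A}V_\infty=2\kappa\int_0^te^{t'\mathcal A}P_a\,dt'.$$

The right side is positive definite, since $G\neq0$ couples both spin quadratures to the cavity. So $e^{t\mathcal A}$ contracts $V_\infty$ by a factor less than one, and all solutions converge. ∎

## Appendix C: Bound for nonlinear controls

We first show that strong squeezing about the $z$ axis requires large fluctuations of $J_z$.

**Lemma.** *Every state of a spin $J=N/2$ satisfies*

$$\langle J_z\rangle^2\le N\langle J_x^2\rangle\,\varphi(\sigma^2),\qquad\sigma=\Delta J_z,\qquad\varphi(\sigma^2)=2+6\sqrt{\sigma^2+1}.$$

*Proof.* We may assume $z=\langle J_z\rangle\le0$. Let $n=J_z+J$, $\mu=\langle n\rangle$ and $\theta=\mu/N\le1/2$. The uncertainty relation and $\langle J_y^2\rangle\le J(J+1)-z^2$ give

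$$z^2\le N\langle J_x^2\rangle[2+4\mu(1-\theta)].$$

This proves the lemma unless

$$\mu(1-\theta)>\tfrac32\sqrt{\sigma^2+1},\tag{C1}$$

which we now assume.

Put $u=n-\mu$ and $w_n=u/(n+\mu+1)$. The operator $F=i(J_xwJ_y-J_ywJ_x)=\frac12(J_-wJ_+-J_+wJ_-)$ is diagonal:

$$2F=(N-n)d_n-nw_{n-1},\qquad d_n=(n+1)w_{n+1}-nw_{n-1}.$$

With $\lambda=(2\mu+1)/[4\mu(\mu+1)]\le1/(2\mu)$, direct substitution gives

$$d_n=1+\lambda u-\lambda u^2\frac{n+3\mu+2}{(n+\mu)(n+\mu+2)}\ge1+\lambda u-\frac{3u^2}{2\mu^2}.$$

Also $w_{n-1}\le u/(2\mu)$. Using $\langle u\rangle=0$, $\langle nu\rangle=\sigma^2$ and Eq. (C1), we find

$$2\langle F\rangle\ge N\Big[1-\theta-\Big(\frac32+\theta\Big)\frac{\sigma^2}{\mu^2}\Big]\ge\frac{N(1-\theta)}3\ge\frac{2|z|}3.$$

Next,

$$J_yw^2J_y\le J_xw^2J_x+J_yw^2J_y\le\frac N2\big[(n+1)w_{n+1}^2+nw_{n-1}^2\big]\le\frac{N(u^2+1)}{4\mu},$$

where the last step uses $(\alpha+\alpha')^2\ge4\alpha\alpha'$ in the denominators of $w^2_{n\pm1}$. The Cauchy–Schwarz inequality $\langle F\rangle^2\le4\langle J_x^2\rangle\langle J_yw^2J_y\rangle$ then gives

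$$z^2\le9N\langle J_x^2\rangle\frac{\sigma^2+1}\mu\le6N\langle J_x^2\rangle\sqrt{\sigma^2+1}.\qquad∎$$

**Mixed states.** Let $D=\|[J_z,\sqrt\rho]\|_2^2$, which is twice the Wigner–Yanase skew information [21]. Let $|j\rangle$ run over the Dicke–Fock basis, with $J_z$ eigenvalues $m_j$, and write $\sqrt\rho|j\rangle=\sqrt{\pi_j}|\psi_j\rangle$ with normalized $\psi_j$. Then $\rho=\sum_j\pi_j|\psi_j\rangle\langle\psi_j|$, and

$$D=\sum_j\pi_j\|(J_z-m_j)\psi_j\|^2\ge\sum_j\pi_j\sigma_j^2.$$

Apply the lemma to each $\psi_j$. The Cauchy–Schwarz inequality and the concavity of $\varphi$ give $\langle J_z\rangle^2\le N\langle J_x^2\rangle\varphi(D)$. The same holds for any transverse axis. When the mean spin is along $z$, it follows that

$$\max\{1,\xi^{-2}\}\le\varphi(D).\tag{C2}$$

**Entropy balance.** The next two estimates are forms of the quantum de Bruijn identity [22] and of the entropy-gain bound for loss [23]. We derive them with a Fock-space cutoff and a full-rank initial state, so that the von Neumann entropy $\mathcal S$ is differentiable. The resulting bounds involve only spin moments and constants independent of the cutoff, so both regularizations can then be removed.

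In the eigenbasis of $\rho$, with eigenvalues $p_i$, dephasing contributes

$$\dot{\mathcal S}_\gamma=\gamma\sum_{ij}|(J_z)_{ij}|^2(p_i-p_j)\ln\frac{p_i}{p_j}\ge4\gamma\sum_{ij}|(J_z)_{ij}|^2(\sqrt{p_i}-\sqrt{p_j})^2=4\gamma D.$$

Loss contributes

$$\dot{\mathcal S}_\kappa=2\kappa\sum_{ij}|a_{ij}|^2p_j\ln\frac{p_j}{p_i}\ge2\kappa\sum_{ij}|a_{ij}|^2(p_j-p_i)=-2\kappa\langle[a,a^\dagger]\rangle\ge-2\kappa.$$

The Hamiltonian does not change $\mathcal S$.

For Eq. (9), the photon number obeys

$$\frac d{dt}\langle a^\dagger a\rangle^{1/2}\le\|L\|-\kappa\langle a^\dagger a\rangle^{1/2}.\tag{C3}$$

Thus $\langle a^\dagger a\rangle\le\sup_t\|L\|^2/\kappa^2$. Subadditivity and the thermal bound on the cavity entropy give $\mathcal S\le\mathcal S_{\max}$. Integrating the balance yields

$$\frac1T\int_0^TD\,dt\le\frac\kappa{2\gamma}+\frac{\mathcal S_{\max}}{4\gamma T}.$$

Equation (C2) and the concavity of $\varphi$ and of the logarithm give Eqs. (10) and (11). ∎

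## Appendix D: Storage at the Heisenberg scaling

Throughout, $x=a+a^\dagger$ and $p=-i(a-a^\dagger)$, and rotations are instantaneous.

**Available gates.** For $\Delta=0$ and $g_0=g_1$, Eq. (5) is $2g_0J_xx$. The phase of the modulation selects the cavity quadrature, and rotations select the spin axis. The coupling is switched off by setting $\zeta$ to a zero of $\mathcal J_0$ and detuning the sidebands. Thus $e^{-i\alpha J_zx}$ and $e^{-i\alpha J_zp}$ can each be applied in a time $O(1/g)$.

Their group commutator is exactly a twisting $e^{-i\chi J_z^2}$ [24]. Twisting and rotations generate the Lie algebra $su(N+1)$, up to a phase [25]. Every spin unitary is therefore a finite product of available gates, again up to a phase.

The permuted copies of $J_z$ commute and span the traceless diagonal matrices. Hence $e^{-iAx}$ and $e^{-iAp}$ are also finite products, for every traceless Hermitian $A$.

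By Eq. (C3), any such product raises $\langle a^\dagger a\rangle^{1/2}$ by at most a constant independent of $g$, even with noise. On states of bounded photon number, noise during the product changes its output by $O(1/g)$ in trace norm. We first treat the gates as ideal and instantaneous.

**Restoring the coherence.** Let $m_0=-1/2$ for odd $N$ and $m_0=0$ for even $N$. Let $\sigma_{x,y,z}$ be the Pauli matrices on $\{|m_0+1\rangle,|m_0\rangle\}$, extended by zero, and let $|\pm\rangle$ be the eigenstates of $\sigma_x$. Start from $|+\rangle$ and the cavity vacuum. In each cycle, apply

$$\mathcal U=e^{-i\pi\sigma_yx/(4\alpha)}\,e^{-i\alpha\sigma_zp/2},\qquad\alpha=14,$$

and then wait for a time $2/\kappa$. The spin never leaves the two levels.

The first factor of $\mathcal U$ to act shifts $x$ by $\alpha\sigma_z$. The second rotates either level to $|+\rangle$, up to an excess angle $\pi x_{\rm in}/(2\alpha)$, where $x_{\rm in}$ is the quadrature before the gate. Let $X=\langle x_{\rm in}^2\rangle^{1/2}$. Adding the amplitudes of the two branches shows that $|-\rangle$ has probability at most $\pi^2X^2/(8\alpha^2)$ after the gate.

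The gate raises $X$ by at most $\alpha$, and the waiting time then gives

$$X_{\rm next}\le e^{-2}(X+\alpha)+1.$$

Initially $X=1$, and $e^{-2}<1/7$, so $X\le7/2$ in every cycle. Dephasing damps $\sigma_x$ at rate $\gamma$. At all times, therefore,

$$\mathcal C:=\langle\sigma_x\rangle\ge(1-\pi^2/64)\,e^{-2\gamma/\kappa}>0.845\,e^{-2\gamma/\kappa}.$$

The initial state and this evolution are symmetric under $\sigma_x(-1)^{a^\dagger a}$, so $\langle\sigma_y\rangle=\langle\sigma_z\rangle=0$. Consequently

$$\langle J_x\rangle\ge N\mathcal C/4,\qquad\langle J_y\rangle=0,\qquad\langle J_z\rangle=m_0+\tfrac12,\qquad\Delta J_z=\tfrac12.$$

For odd $N$, the $z$ axis is perpendicular to the mean spin, and $\xi^2\le4/(N\mathcal C^2)$. For even $N$, take the perpendicular direction $\vec n$ in the $xz$ plane. Then

$$\Delta J_{\vec n}\le\Delta J_z+\frac{\langle J_z\rangle}{\langle J_x\rangle}\Delta J_x\le\frac12+\frac1{\mathcal C}\le\frac3{2\mathcal C},$$

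so $\xi^2\le36/(N\mathcal C^4)$. These values lie strictly below the bounds in Theorem 4.

**Reset.** Take any state with bounded photon number, and wait until $\langle a^\dagger a\rangle\le1$. Choose a traceless Hermitian $Y$ such that $e^{-iY}$ is the cyclic shift $|m\rangle\mapsto|m-1\rangle$, up to a phase. Apply $e^{-iYx/\alpha'}e^{-i\alpha'J_zp/2}$.

The branch $|m\rangle$ is acted on by $e^{-iY(m+x_{\rm in}/\alpha')}$, and $e^{-iYm}|m\rangle$ is the same ray for every $m$. The spin therefore ends in a fixed pure state, with an error amplitude of at most

$$\|Y\|\sqrt{(N+1)\langle x_{\rm in}^2\rangle}\,/\alpha'.$$

Map this state to $|m_0\rangle$, which dephasing does not affect. Wait for the cavity to empty, and then map $|m_0\rangle$ to $|+\rangle$. For large $\alpha'$ and a long second wait, the output is within any prescribed trace distance $\delta$ of $|+\rangle$ with an empty cavity.

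**The periodic control.** Each period consists of one reset and $\mathcal N$ cycles. A cycle adds a bounded amount to $\langle a^\dagger a\rangle^{1/2}$ and then multiplies it by $e^{-2}$. The photon number before each reset is thus bounded independently of $\mathcal N$ and $g$, and the waiting times of the reset can be fixed independently of both.

The ideal mean spin is bounded away from zero, so $\xi^2$ is uniformly continuous near the ideal states. Choose $\delta$ so that a trace-norm error of $3\delta$ preserves the bounds of Theorem 4. Next choose $\mathcal N$ so that the waiting times of the reset occupy less than a fraction $\varepsilon/2$ of the period. Finally choose $g$ so large that the gates occupy less than a fraction $\varepsilon/2$, and their total error $O(\mathcal N/g)$ in one period is below $\delta$. Each reset removes the errors of the preceding period, so the bounds hold in every period. ∎
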